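\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\av}{av}

\def\field{\mathbb{K}}
\def\PP{\mathbb{P}}

\begin{document}

\title{Symbolic powers of ideals of generic points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M. Dumnicki proved that the ideal $I$ of any number of generic points in $\PP^3$ satisfies
$I^{(3r)} \subset M^{2r}I^r$, as predicted by B. Harbourne and C. Huneke.
We give a short, elementary and self-contained proof, which yields
$I^{(Nr)} \subset M^{(N-1)r}I^r$ in every $\PP^N$ with no extra work.
The main step is an averaging argument on a star configuration with one additional point.
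\end{abstract}

\maketitle

\section{Introduction}

Fix an infinite field $\field$ of any characteristic. Write $\field[\PP^N]=\field[x_0,\dots,x_N]$ and
$M=(x_0,\dots,x_N)$, and let $\mathfrak{m}_p$ be the homogeneous ideal of a point $p \in \PP^N$.
The ideal of distinct points $p_1,\dots,p_n$ and its \emph{symbolic powers} are
$$I=\bigcap_{j=1}^n \mathfrak{m}_{p_j}, \qquad I^{(m)}=\bigcap_{j=1}^n \mathfrak{m}_{p_j}^m.$$
The least degree of a non-zero form in $I^{(m)}$ is denoted by $\alpha(I^{(m)})$.
For simple points, \cite[Conjecture 2.1]{HaHu} reads as follows.

\begin{conjecture}[Harbourne--Huneke]
\label{conj}
The ideal $I$ of a finite subset of $\PP^N$ satisfies $I^{(Nr)} \subset M^{(N-1)r}I^r$ for every $r \geq 1$.
\end{conjecture}

Harbourne and Huneke \cite{HaHu} settled the case of general points in $\PP^2$.
Dumnicki \cite{Du} settled general points in $\PP^3$, as well as $n \leq N+1$ general points in $\PP^N$.
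We prove a statement containing both of his theorems.

\begin{theorem}
\label{main}
Let $N \geq 2$ and $n,r \geq 1$. The ideal $I$ of $n$ general points in $\PP^N$ satisfies
$$I^{(Nr)} \subset M^{(N-1)r}I^r.$$
In particular, $I^{(3r)} \subset M^{2r}I^r$ for any number of general points in $\PP^3$.
\end{theorem}

This means that for each $r$ the containment holds on a non-empty Zariski open subset of $(\PP^N)^n$.
It therefore holds for all $r$ at once for generic, or very general, points.
This is the sense in which the theorem of \cite{Du} is proved, see \cite[Section 1]{DuTG}.

It is the proof of Theorem \ref{main} that is new. In higher dimensions the containment is due to
Dumnicki and Tutaj-Gasi\'nska \cite{DuTG} for $n \geq 2^N$, to Fouli, Mantero and Xie \cite{FMX} for binomial numbers of points,
and to Nagel and Trok \cite{NaTr} for $n=N+2,N+3$. For $N \geq 4$ and $n \geq N+4$ it follows from the estimates that
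Bisui and Nguy\~{\^e}n \cite{BiNg} obtained by Cremona reductions.
In this last range Malara \cite{Ma} has recently made the open set independent of $r$, a refinement that we do not address.
For $\PP^3$, both \cite{DuTG} and \cite{Ma} refer back to Dumnicki's proof.

That proof bounds Waldschmidt constants by Cremona transformations and a gluing theorem, and checks the bounds in ten numerical cases.
It concludes by \cite[Proposition 2.3]{HaHu}, which rests on the theorem $I^{(Nr)} \subset I^r$ of \cite{ELS} and \cite{HoHu}.
We need none of these tools, but we keep the plan of \cite{HaHu} and \cite{Du}: first bound $\alpha(I^{(Nr)})$ from below, then
turn the bound into a containment.

For $n \geq N+2$ and $\binom{s}{N} < n \leq \binom{s+1}{N}$ the bound required is $\alpha(I^{(Nr)}) \geq (s+1)r$.
The star configuration of $\binom{s}{N}$ points cut out by $s$ hyperplanes is known to give $sr$, see \cite[Section 2.4]{BoHa}.
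Our observation, Proposition \ref{star}, is that a single further point supplies the missing $r$.
Theorem \ref{main} is the union of Propositions \ref{many} and \ref{few}. No result from the literature is used in their proofs.

As in \cite{HaHu} and \cite{Du}, Chudnovsky's inequality for generic points follows, because
$$N\alpha(I^{(m)}) \geq \alpha(I^{(Nm)}) \geq m(\alpha(I)+N-1).$$
H\`a and Sivakumar \cite{HaSi} have now proved that inequality for all finite sets in characteristic zero.
It does not replace Proposition \ref{star}: for $\binom{s}{N} < n < \binom{s+1}{N}$ it again gives only $sr$.

For a non-zero form $f$ let $\mult_p f$ be the largest $m$ with $f \in \mathfrak{m}_p^m$.
Multiplicity is additive on products, and it does not drop when $f$ is restricted to a hyperplane through $p$
on which $f$ is not identically zero. At the coordinate points $e_0,\dots,e_N$ we have
\begin{equation}
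\label{coord}
\mult_{e_k} f = \deg f - \deg_{x_k} f.
\end{equation}

\section{Results for $n \geq N+2$ points}

We start with a classical fact about lines. Using it to gain a multiple point on a hyperplane section
is a familiar device in interpolation, cf. \cite{BDP}.

\begin{lemma}
\label{line}
Let $f$ be a non-zero form and let $p'$ lie on the line through two distinct points $p$ and $q$. Then
$$\mult_{p'} f \geq \mult_p f + \mult_q f - \deg f.$$
\end{lemma}

\begin{proof}
Choose coordinates with $p=e_0$ and $q=e_1$. By \eqref{coord}, every monomial of $f$ has degree at least
$\mult_p f + \mult_q f - \deg f$ in the variables $x_2,\dots,x_N$, and these vanish at $p'$.
\end{proof}

Take $s \geq N+1$ hyperplanes in $\PP^N$, no $N+1$ of which have a common point.
Their \emph{star configuration} is the set of the $\binom{s}{N}$ points in which $N$ of them meet.
For a finite set $T$ of points, let $\av_T f$ be the average of $\mult_q f$ over $q \in T$.

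\begin{proposition}
\label{star}
Let $N \geq 1$ and let $S \subset \PP^N$ be the star configuration of $s \geq N+1$ hyperplanes.
There is a non-empty open set $U \subset \PP^N \setminus S$ such that, for every $p \in U$ and every non-zero form $f$,
\begin{equation}
\label{key}
N \deg f \geq s \av_S f + \mult_p f.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $N$. For $N=1$ take $U=\PP^1 \setminus S$. Then \eqref{key} holds because $f$ has at most $\deg f$ zeros,
counted with multiplicity.

Let $N \geq 2$. On each of the given hyperplanes $H$, the other $s-1$ cut out the star configuration $S \cap H$,
so the induction provides an open set $U_H \subset H$. Consider all pairs $(H,q)$ with $q \in S \setminus H$.
Let $U$ consist of the points $p$ outside the $s$ hyperplanes such that, for every pair $(H,q)$,
the line $pq$ meets $H$ in a point of $U_H$. These are finitely many non-empty open conditions. Fix $p \in U$.

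Both sides of \eqref{key} are additive on products. If $f$ is the equation of one of the $s$ hyperplanes, then both equal $N$,
since $\av_S f=\binom{s-1}{N-1}/\binom{s}{N}=N/s$ and $\mult_p f=0$.
After removing such factors we may therefore assume that $f|_H \neq 0$ for every $H$.

Given a pair $(H,q)$, apply the inductive hypothesis to $f|_H$ and the point $p'=pq \cap H$. Together with Lemma \ref{line} it gives
$$(N-1)\deg f \geq (s-1)\av_{S \cap H} f + \mult_p f + \mult_q f - \deg f.$$
Now average over all pairs. Each hyperplane occurs in $\binom{s-1}{N} \geq 1$ pairs, while each point of $S$ lies on $N$ hyperplanes
and occurs in $s-N$ pairs. Hence both $\av_{S \cap H} f$ and $\mult_q f$ average to $\av_S f$, and we obtain \eqref{key}.
\end{proof}

The next proposition turns a degree bound into a containment. It is a known consequence of the regularity bound for powers
proved in \cite{GGP} and \cite{Ch}, cf. \cite{BoHa} and \cite[Lemma 3.1]{Ma}.
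We give a direct proof by cancelling leading terms, as in Buchberger's criterion.

\begin{proposition}
\label{crit}
Let $d \geq 1$ and let $I$ be the ideal of a finite set of points imposing independent conditions on forms of degree $d-1$.
Then, for $r \geq 0$, every form $f \in I^{(r)}$ of degree $t \geq rd$ belongs to $M^{t-rd}I^r$.
\end{proposition}

\begin{proof}
The case $r=0$ is trivial, so let $r \geq 1$. Choose coordinates so that all the points lie in the chart $x_0=1$.
Let $J$ be their ideal in $A=\field[x_1,\dots,x_N]$, and put $F=f(1,x_1,\dots,x_N)$.
The ideals of distinct points in $A$ are comaximal, so $F \in J^r$.
Let $A_j$ be the space of polynomials of degree at most $j$, and define the vector spaces
$$V=J \cap A_d, \qquad W_j=A_jV^r \subset A_{rd+j}.$$
It suffices to prove that $F \in W_{t-rd}$, since homogenizing then gives $f \in M^{t-rd}I^r$.

By hypothesis $A=J+A_{d-1}$. So for each monomial $u$ of degree $d$ we can pick $g_u \in V$ with $g_u-u \in A_{d-1}$.
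Division by the $g_u$ leaves a remainder of degree less than $d$, so $V$ generates $J$. Thus $F \in W_j$ for some $j$.
We show that if $j>t-rd$, then $F \in W_{j-1}$.

The space $V$ is spanned by the $g_u$ and by $J \cap A_{d-1}$, and $A_1 \cdot (J \cap A_{d-1}) \subset V$.
Hence $W_j/W_{j-1}$ is spanned by the classes of the products
$$w\,g_{u_1}\cdots g_{u_r}, \qquad w \text{ a monomial of degree } j \geq 1.$$
Exchanging a variable $x$ of $w$ with a variable $y$ of some $u_i=yv$ does not change this class, because $xg_{yv}-yg_{xv} \in V$.
Such exchanges generate all redistributions of the $rd+j$ variables among $w,u_1,\dots,u_r$.
So the class depends only on the monomial $wu_1\cdots u_r$, which is the top degree part of the product.
Modulo $W_{j-1}$, the polynomial $F$ is therefore a linear combination of products whose top degree parts are distinct monomials of degree $rd+j$.
Since $F$ and all elements of $W_{j-1}$ have smaller degree, every coefficient is zero.
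\end{proof}

\begin{proposition}
\label{many}
Theorem \ref{main} holds for $n \geq N+2$.
\end{proposition}

\begin{proof}
Choose $s \geq N+1$ with
$$\binom{s}{N} < n \leq \binom{s+1}{N}.$$
Suppose first that the $n$ points include a set $S \cup \{p\}$ as in Proposition \ref{star}. Then \eqref{key} gives
\begin{equation}
\label{bound}
\alpha(I^{(Nr)}) \geq (s+1)r.
\end{equation}
In an affine chart containing the points, consider the linear map that sends a polynomial of degree less than $(s+1)r$
to its Taylor coefficients of order less than $Nr$ at these points. Inequality \eqref{bound} says that this map is injective.
This is an open condition on the points, so \eqref{bound} holds for general points.

Put $d=s+2-N$. The forms of degree $d-1$ make up a space of dimension $\binom{s+1}{N} \geq n$,
so $n$ general points impose independent conditions on them.
By \eqref{bound}, every non-zero form in $I^{(Nr)} \subset I^{(r)}$ has degree at least $(s+1)r=rd+(N-1)r$.
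By Proposition \ref{crit} it lies in $M^{(N-1)r}I^r$.
\end{proof}

\section{Results for $n \leq N+1$ points}

\begin{proposition}
\label{few}
Theorem \ref{main} holds for $n \leq N+1$.
\end{proposition}

\begin{proof}
As in \cite{Du}, we move the points to $e_0,\dots,e_{n-1}$, so that $I^{(Nr)}$ is a monomial ideal.
Proposition \ref{crit} applies with $d=2$. Let $f \in I^{(Nr)}$ be a monomial, of degree $Nr+c$ with $c \geq 0$.
If $c \geq r$, then $\deg f \geq 2r+(N-1)r$ and Proposition \ref{crit} gives $f \in M^{(N-1)r}I^r$.

Suppose that $c<r$. By \eqref{coord}, each of $x_0,\dots,x_{n-1}$ has exponent at most $c$ in $f$.
The other variables lie in $I$, and their exponents add up to at least
$$Nr+c-nc \geq N(r-c) \geq r-c.$$
Write $f=gh$, where $g \in I^{r-c}$ is a monomial of degree $r-c$ in those variables.
Then $h$ has degree $2c+(N-1)r$, and multiplicity at least $Nr-(r-c) \geq c$ at each of the points.
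Proposition \ref{crit} gives $h \in M^{(N-1)r}I^c$, hence $f \in M^{(N-1)r}I^r$.
\end{proof}

\end{document}
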